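\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\pd}{\partial}
\newcommand{\e}{\mathrm e}
\newcommand{\I}{\mathrm i}
\newcommand{\id}{\mathrm{id}}
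\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Rubel's problem for generic harmonic functions]{Functions that are harmonic after a change of variables: Rubel's problem in the generic case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rubel asked which functions on $\RR^n$ become harmonic when composed with a homeomorphism. We solve this problem for generic harmonic functions in every dimension $n\geq3$. We introduce a topological nontrapping condition at infinity, which holds for a residual set of entire harmonic functions, and prove that a nontrapping Morse function is harmonic after a diffeomorphism of $\RR^n$ if and only if it has no local extrema. Thus all the level sets, together with their values, can be prescribed at once. We also treat degenerate isolated critical points and the foliated version of the problem, and show that the condition at infinity cannot be omitted. The proof rests on an approximation theorem with relative $C^1$ error for rapidly oscillating functions concentrated along a curved hypersurface.
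\end{abstract}
\maketitle

\section{Introduction}

Which functions on $\RR^n$ are harmonic in suitable global coordinates? In the form posed by L.A.~Rubel \cite[Problem 3.20]{CCH80}, the problem is to decide for which continuous functions $f$ there is a homeomorphism $\Phi$ of $\RR^n$ such that $f\circ\Phi$ is harmonic. An older and weaker version, studied by Morse~\cite{Mo46}, Kaplan~\cite{Ka48} and Boothby~\cite{Bo51}, disregards the values of $f$. It asks only that $\Phi$ match the connected components of the level sets of $f$ with those of a harmonic function.

The classical results concern the plane and rely on complex analysis, as does the description of the zero sets of planar harmonic polynomials in~\cite{EJN07}. In higher dimensions the closest earlier work is that of Enciso and Peralta-Salas~\cite{EP13}. Motivated by Rubel's problem, they proved that many noncompact hypersurfaces, among them all nonsingular algebraic ones without compact components, can be deformed into a union of components of one level set of an entire harmonic function. Their method approximates a local solution by a global one, so it controls the function only near the hypersurface. Harmonic functions with complicated nodal topology have also been constructed recently by Koirala~\cite{Ko26}. When the Riemannian metric may be chosen freely, the corresponding question for closed one-forms was answered by Calabi~\cite{Ca69} and Volkov~\cite{Vo08}. For the Euclidean metric and $n\geq3$ we know of no general result that prescribes the whole function, even in situations as simple as the following.

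\begin{question}\label{Q.1}
Let $P$ be a real polynomial whose leading form has no critical points other than the origin, and whose critical points are all nondegenerate saddles. Is $P$ harmonic after a diffeomorphism of $\RR^n$?
\end{question}

\begin{question}\label{Q.2}
Is there a harmonic function on $\RR^4$ all of whose level sets are Whitehead manifolds? Is there one on $\RR^5$ all of whose level sets are diffeomorphic to a given exotic $\RR^4$?
\end{question}

Our aim is to solve Rubel's problem, in its original form, for generic harmonic functions. Given a smooth function $f$, we call a smooth curve $\ga:I\to\RR^n$ an \emph{ascending path} if $f(\ga(t))=t$ for all $t$ in the interval $I$. When $I=\RR$ we call it an \emph{ascending line}.

\begin{definition}
A smooth function $f$ on $\RR^n$ is \emph{nontrapping} if for every compact set $K$ there is a compact set $K'$ such that each regular point of $f$ outside $K'$ lies on an ascending line disjoint from $K$.
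\end{definition}

This property is invariant under diffeomorphisms, and may be viewed as an analog at infinity of Calabi's transitivity condition. It allows infinitely many critical points and level sets of infinite topological type.

\begin{theorem}\label{T.main}
Let $n\geq3$.
\begin{enumerate}
\item Let $f$ be a nontrapping Morse function on $\RR^n$. There is a smooth diffeomorphism $\Phi$ of $\RR^n$ such that $f\circ\Phi$ is harmonic if and only if $f$ has no local extrema.
\item The harmonic functions on $\RR^n$ that are Morse and nontrapping form a residual subset of the space of all harmonic functions on $\RR^n$, with the topology of locally uniform convergence.
\end{enumerate}
\end{theorem}

So there is a residual set of entire harmonic functions whose members are, up to diffeomorphism, exactly the nontrapping Morse functions without local extrema. For degenerate critical points we prove that local solvability of the problem implies global solvability.

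\begin{theorem}\label{T.deg}
Let $n\geq3$ and let $f$ be a nontrapping smooth function on $\RR^n$ with isolated critical points. Suppose that near each critical point $f$ is harmonic in some smooth local coordinates. Then there is a $C^1$ diffeomorphism $\Phi$ of $\RR^n$ such that $f\circ\Phi$ is harmonic.
\end{theorem}

The first two parts of the next corollary answer Questions~\ref{Q.1} and~\ref{Q.2} affirmatively. The third shows that every obstruction disappears after one stabilization.

\begin{corollary}\label{C.examples}
Let $n\geq3$. Each of the following functions becomes an entire harmonic function after composition with a smooth diffeomorphism.
\begin{enumerate}
\item Any Morse function on $\RR^n$ without local extrema that satisfies the Palais--Smale condition for some complete Riemannian metric.
\item The projection $W\times\RR\to\RR$, where $W$ is any manifold such that $W\times\RR$ is diffeomorphic to $\RR^n$.
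\item The function $f(x_1,\dots,x_{n-2})+x_{n-1}x_n$, where $f$ is an arbitrary Morse function on $\RR^{n-2}$.
\end{enumerate}
\end{corollary}

For the problem of Morse, Kaplan and Boothby, a hypothesis on the foliation alone is enough. Write $\Cr f$ for the critical set of $f$. Given a compact set $K$, the \emph{leaves outside $K$} are the connected components of the sets $f^{-1}(c)\setminus(K\cup\Cr f)$. The \emph{hull} $\cH_f(K)$ is the union of $K$ and all the bounded leaves outside $K$.

\begin{theorem}\label{T.fol}
Let $n\geq3$ and let $f$ be a Morse function on $\RR^n$ without local extrema such that the hull of every compact set is bounded. Then there are a harmonic function $u$ on $\RR^n$ and a smooth diffeomorphism that maps the connected components of the level sets of $u$ onto those of the level sets of $f$.
\end{theorem}

Some hypothesis at infinity is unavoidable in these results. In Appendix~\ref{S.app} we exhibit a function without critical points and with connected level sets whose foliation is not homeomorphic to that of any harmonic function. On the other hand, some harmonic functions fail to be nontrapping. They form a meager set, and we do not classify them, nor those with nonisolated critical points.

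Section~\ref{S.guide} outlines the argument. Sections~\ref{S.stab} and~\ref{S.wall} contain the two tools, a stability lemma and an approximation theorem. Theorems~\ref{T.main}(i) and~\ref{T.deg} are proved in Sections~\ref{S.tubes} and~\ref{S.proof}, and the remaining statements are deduced in Section~\ref{S.appl}.

\section{Strategy of the proof}\label{S.guide}

We compose $f$ with a sequence of diffeomorphisms that make it harmonic on larger and larger balls. Suppose that the current function $F$ is harmonic near a ball $K$. By Runge's theorem there is a function $h_0$, small on $K$, such that $F+h_0$ is harmonic on a larger ball. But $h_0$ is huge somewhere, and the topology of $F$ is lost there.

The remedy starts from the observation that $x_n+g(x_1,x_2)$ is equivalent to $x_n$ by a shear, whatever the function $g$. If $g$ is harmonic and has an enormous gradient on the set where $h_0$ is large, then $h_0$ is a small perturbation of $x_n+g$. To use this for a general $F$, we must confine the set where $h_0$ is large to thin walls, and construct analogs of $g$ along these walls, which are curved. This takes three stages.\smallskip

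\noindent\emph{Stage 1: Harmonic functions concentrated on a wall.} The role of $x_1+\I x_2$ is played by a solution $\zeta$ of $\nabla\zeta\cdot\nabla\zeta=0$. A holomorphic function of $\zeta$ is not harmonic in general. We show that a particular one, which grows doubly exponentially along a thin wall, can nevertheless be approximated by a harmonic function with an error that is small compared with its own gradient (Theorem~\ref{T.wall}).

\noindent\emph{Stage 2: Moving the Laplacian into tubes.} By a small perturbation we move the support of $\De F$ into finitely many disjoint tubes on which $F$ is a coordinate ranging over all of $\RR$ (Proposition~\ref{P.tubes}). The nontrapping condition provides the tubes, and the tubes provide room for large shears.

\noindent\emph{Stage 3: Removing the Laplacian.} We move $\De F$ further onto walls inside the tubes, shear $F$ along the walls and add the Runge correction. Since the shear is explicit, we can check that the process may be repeated and that the limit map is onto (Section~\ref{S.proof}).\smallskip

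The scheme is in the spirit of the constructions of holomorphic functions without critical points by Gunning and Narasimhan~\cite{GN67} and Forstneri\v c~\cite{Fo03}, although products and compositions are not available for harmonic functions. Stage~1 combines two classical devices. The first is a convergent progressing wave expansion, or Bergman integral operator~\cite{Lu60,Be61}, with the usual estimates for analytic amplitudes~\cite{Sj82}. The second is Carleman's quenching function~\cite{Ca26}; see~\cite{FT10} for its use in elliptic Cauchy problems.

\subsection*{Notation}
Throughout, $n\geq3$. A \emph{ball} is a closed ball $B(R)$ centered at the origin, unless another center is mentioned. The Newtonian kernel is $\Ga(x)=-c_n(x\cdot x)^{(2-n)/2}$, normalized so that $\De\Ga=\de_0$. The dot product is extended bilinearly to $\CC^n$. We shall use Walsh's form of Runge's theorem~\cite[Section 2.6]{AG01}: if a compact set has connected complement, then every function harmonic near it is a uniform limit on it of harmonic polynomials.

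\section{Hulls and stability}\label{S.stab}

Hulls increase with $K$, and $\cH_{f\circ\Phi}(K)=\Phi^{-1}(\cH_f(\Phi(K)))$ for any diffeomorphism $\Phi$. We need two further properties.

\begin{lemma}\label{L.hull}
Let $f$ be a smooth function with isolated critical points.
\begin{enumerate}
\item If $f$ has no local extrema, then $\cH_f(\emptyset)=\emptyset$.
\item If $f$ is nontrapping, then the hull of every compact set is bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K$ be a ball or the empty set, and let $\La$ be a bounded leaf outside $K$. It is a closed connected hypersurface of the simply connected manifold $\RR^n\setminus(K\cup\Cr f)$, so it divides this manifold into two components. One of them contains all the regular points far from the origin. Hence the other one, $V$, is bounded.

Suppose that $K=\emptyset$. The maximum or the minimum of $f$ on $\overline V$ differs from $f|_\La$. A small punctured ball around a point where it is attained is connected, meets $V$ and misses $\La\cup\Cr f$, so it lies in $V$. That point is thus a local extremum, which proves~(i).

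If an ascending line disjoint from $K$ met $\La$, it would cross it exactly once, and one of its two unbounded halves would lie in $V$. This is impossible, and (ii) follows.
\end{proof}

We call a smooth function $F$ \emph{admissible} if it is nontrapping, its critical points are isolated, and it is harmonic near each of them. Such a function has no local extrema.

The following convention lets us prove Theorems~\ref{T.main}(i) and~\ref{T.deg} together. If $F$ is a Morse function, a \emph{change of variables} is a smooth diffeomorphism of $\RR^n$ that fixes each critical point, and $r$ denotes an arbitrary positive integer. Otherwise, it is a $C^1$ diffeomorphism that fixes each critical point and is smooth elsewhere, and $r=1$.

The next lemma is an application of the usual path method. What matters is that its constants do not depend on any upper bound for $G$.

\begin{lemma}\label{L.stab}
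Let $F$ be admissible and let $B'\subset\Int B$ be balls. Let $U\subset B'$ be an open set that contains a compact set $K$ and all the critical points of $F$ in $B$. Given $c_0,\ep>0$, there are $C,\de>0$ with the following property.

Let $G$ be an admissible function with $\Cr G=\Cr F$, $G=F$ on $U$ and $|\nabla G|\geq c_0$ on $B\setminus U$. Let $h\in C^\infty(\Int B)$ be harmonic in $U$ and satisfy
\[
|h|+|\nabla h|\leq\de\,(1+|\nabla G|).
\]
Then there is a change of variables $\Phi$ such that $G\circ\Phi$ is admissible, $\De(G\circ\Phi)=\De G+\De h$ on $B'$, and
\[
\|\Phi-\id\|_{C^r(K)}<\ep,\qquad \sup_{\RR^n}|\Phi-\id|\leq C\sup\frac{|h|}{1+|\nabla G|}.
\]
\end{lemma}
\begin{proof}
Denote the last supremum by $m$, so that $m\leq\de$. As $F$ is analytic near its critical points, \L ojasiewicz's inequality gives an integer $\nu$ such that $|\nabla F(x)|\geq c|x-x_0|^\nu$ near each $x_0\in B\cap\Cr F$. Put $N:=2\nu+2$.

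By Walsh's theorem, the $N$-jets of harmonic polynomials on the finite set $B\cap\Cr F$ are dense in the finite-dimensional space of $N$-jets of harmonic germs on this set. So they fill this space. By interior estimates there is therefore a harmonic polynomial $P$ with the same $N$-jets as $h$ and with $\|P\|_{C^1(B)}\leq Cm$. Fix a cutoff function $\chi$ equal to $1$ on $B'$ and supported in $\Int B$, and set
\[
\tilde h:=\chi\,(h-P),\qquad G_\tau:=G+\tau\tilde h,\qquad 0\leq\tau\leq1.
\]
Every derivative of $\tilde h$ is $O(m)$ on compact subsets of $U$, and $\tilde h$ vanishes to order $N$ at the critical points. Outside small fixed neighborhoods of these points we have $|\tilde h|\leq Cm|\nabla G|$ and $|\nabla\tilde h|\leq C\de|\nabla G|$. Hence, for small $\de$, we have $\Cr G_\tau=\Cr F$ and $|\nabla G_\tau|\geq\frac12|\nabla G|$.

The vector field $X_\tau:=-\tilde h\,\nabla G_\tau/|\nabla G_\tau|^2$ is supported in $B$ and solves
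\begin{equation}\label{moser}
X_\tau\cdot\nabla G_\tau=-\tilde h.
\end{equation}
Near a critical point $x_0$ it satisfies $|X_\tau|+|DX_\tau|\leq Cm|x-x_0|^{N-2\nu}$, so it extends by zero to a $C^1$ field.

In the Morse case we modify $X_\tau$ near $x_0$. The functions $\pd_iG_\tau$ are coordinates on a fixed neighborhood of $x_0$. Hadamard's formula in these coordinates gives $\tilde h=\sum_i h_{i,\tau}\,\pd_iG_\tau$, with smooth coefficients that vanish at $x_0$ and are $O(m)$ in $C^r$. This yields a smooth local solution of~\eqref{moser}, which we patch with $X_\tau$ by a partition of unity.

In both cases the resulting field is $O(m)$ in $C^0(\RR^n)$, and also in $C^r$ near $K$. Its flow $\phi_\tau$ satisfies $G_\tau\circ\phi_\tau=G$. The map $\Phi:=\phi_1^{-1}$ then satisfies $G\circ\Phi=G+\tilde h$ and has the stated properties.
\end{proof}

\section{An approximation theorem with relative error}\label{S.wall}

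Fix a smooth nondecreasing function $\om$ that vanishes on $(-\infty,\frac14]$ and equals $1$ on $[\frac12,\infty)$. For $k,\la\geq1$ and $z\in\CC$ we set
\[
E(z):=\frac1\la\exp\big(\la(\e^{kz}-1)\big),\qquad
g_{k,\la}(z):=\begin{cases}\om(\re\e^{kz})\re E(z)&\text{if }|k\im z|<\frac\pi2,\\0&\text{otherwise.}\end{cases}
\]
The function $g_{k,\la}$ is smooth on $\CC$. It is supported in the half-strip $\{|k\im z|<\frac\pi2,\ k\re z\geq-\log4\}$.

\begin{theorem}\label{T.wall}
Let $B'\subset\Int B$ be balls, and let $\zeta=\xi+\I\eta$ be a real analytic function on an open set $\Omega\subset\RR^n$ with
\[
\nabla\zeta\cdot\nabla\zeta=0,\qquad\nabla\zeta\neq0.
\]
Assume that $S:=\{x\in\Omega\cap B:\xi\geq-\frac12,\ |\eta|\leq\eta_0\}$ is compact for some $\eta_0>0$. Let $g:=g_{k,\la}\circ\zeta$, extended by zero outside $\Omega$, and let $\ep>0$. If $k$ is large enough and $\la$ is large enough in terms of $k$, then there is a harmonic function $H$ in $\Int B'$ such that
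\[
|H-g|+|\nabla H-\nabla g|\leq\ep\,(1+|\nabla g|)\qquad\text{in }\Int B'.
\]
\end{theorem}

\begin{proof}
The equation for $\zeta$ says that $\nabla\xi$ and $\nabla\eta$ are orthogonal and have the same length. Below, constants $C$ and the symbol $O(\cdot)$ are independent of $k$ and $\la$, while $C_k$ may depend on $k$.\smallskip

\noindent\emph{Step 1: The amplitude.} Let $\cT:=2\nabla\zeta\cdot\nabla+\De\zeta$. The hypersurface $\{\eta=0\}$ is noncharacteristic for $\cT$, because $\nabla\zeta\cdot\nabla\eta=\I|\nabla\eta|^2$. Define analytic functions $a_j$ near it by
\[
\cT a_0=0,\quad a_0|_{\eta=0}=1,\qquad \cT a_{j+1}=-\De a_j,\quad a_{j+1}|_{\eta=0}=0.
\]

To estimate them, take holomorphic coordinates $z_1,\dots,z_n$ centered at a point of the hypersurface, in which its complexification is $\{z_1=0\}$ and $2\nabla\zeta\cdot\nabla=\pd_{z_1}$. We work in the region where $d(z):=d_0-\sum|z_i|$ is positive, with $d_0<1$ small. There the quotients $b_j:=a_j/a_0$ are given by $b_0=1$ and
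\[
b_{j+1}=\int_0^{z_1}Pb_j\,dz_1,\qquad Pb:=-a_0^{-1}\De(a_0b).
\]
Suppose that $|b_j|\leq M_jd^{-j}$. Cauchy's estimates on polydiscs of radius $d/(n(j+2))$ give $|Pb_j|\leq CM_j(j+1)^2d^{-j-2}$. Integration then gives $|b_{j+1}|\leq CM_j(j+1)d^{-j-1}$. Hence $|b_j|\leq C^jj!\,d^{-j}$.

The local solutions fit together by uniqueness. After decreasing $\eta_0$, we conclude that for some $c>0$ the series
\[
A(x,\tau):=\sum_{j\geq0}a_j(x)\frac{\tau^j}{j!}
\]
defines an analytic function for $x$ near $S$ and complex $|\tau|<3c$. It satisfies $\De A+\cT\pd_\tau A=0$, which means that $A(x,\zeta(x)-z)$ is harmonic in $x$. For $|\zeta(x)-z|<3c$ put
\[
V(x,z):=\int_z^{\zeta(x)}A(x,\zeta(x)-z')\,E'(z')\,dz'.
\]
Differentiating twice and using $\nabla\zeta\cdot\nabla\zeta=0$, we get
\begin{equation}\label{V}
\De_xV=E'(\zeta)\,\cT a_0=0,\qquad \pd_zV=-A(x,\zeta-z)\,E'(z).
\end{equation}

\noindent\emph{Step 2: An approximate solution.} Fix a positive number $T_0>\max_S\xi$, and then $\de\in(0,\frac1{10})$ such that
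\begin{equation}\label{delta}
\frac{8\de}{\pi-8\de}\,T_0\leq\frac c2.
\end{equation}
Let $\theta$ be a smooth odd function on $[-\frac\pi2,\frac\pi2]$ with $s\leq\theta(s)\leq\frac\pi2$ for $s\geq0$ and $\theta(s)=\frac\pi2$ for $s\geq\de$. On the set $N:=\{x\in S:|k\eta|<\frac\pi2\}$ define
\[
p:=\re\e^{k\zeta},\qquad z(x):=\xi-c+\frac\I k\,\theta(k\eta),\qquad u(x):=\om(p(x))\,V(x,z(x)).
\]
For large $k$, the function $u$ extends by zero to a smooth function on $\Int B$. We measure errors with the weight
\[
M:=\max\{1,\e^{\la(p-1)}\}\ \text{ on }N,\qquad M:=1\ \text{ elsewhere}.
\]

In the integral defining $u$, we go vertically from $z(x)$ to $\zeta-c$ and then horizontally to $\zeta$. On the vertical segment $\re\e^{kz'}\leq\e^{-kc}p\leq p/2$, so $|E'(z')|\leq C_k\e^{-\la/2}M$. On the horizontal one $\re\e^{k(\zeta-\tau)}=\e^{-k\tau}p$, so the integral of $|E'|$ is at most $C_kM/\la$ when $p\geq\frac14$. Where $p\leq\frac12$, we have $|E'|\leq C_k\e^{-\la/2}$ along the whole path. Therefore
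\[
|u|+\big|\nabla u-\om(p)\,a_0E'(\zeta)\nabla\zeta\big|\leq C_kM/\la.
\]
Directly from the definition of $g$,
\[
|g|+\big|\nabla g-\om(p)\re\big(E'(\zeta)\nabla\zeta\big)\big|\leq C_kM/\la.
\]
Where $p>\frac12$ we have $|\nabla g|=|E'(\zeta)||\nabla\xi|$. Consequently, for large $\la$,
\begin{equation}\label{M}
M+\om(p)|E'(\zeta)|\leq C(1+|\nabla g|).
\end{equation}
Since $|a_0-1|\leq C/k$ on $N$, we arrive at
\begin{equation}\label{ug}
|\re u-g|+|\nabla\re u-\nabla g|\leq\Big(\frac Ck+\frac{C_k}\la\Big)(1+|\nabla g|).
\end{equation}

Next we bound $\De u$. By~\eqref{V}, the Laplacian of $V(x,z(x))$ is at most $C_k\la\exp(\la(\re\e^{kz(x)}-1))$ in modulus. Here $\re\e^{kz(x)}$ vanishes if $|k\eta|\geq\de$, and never exceeds $\e^{k(\xi-c)}$. Put
\[
\mu(y):=\la\e^{k(\xi(y)-c)},\qquad Y:=\{y\in N\cap B':|k\eta(y)|\leq\de,\ \mu(y)\geq\la/2\}.
\]
Then
\begin{equation}\label{error}
|\De u|\leq C_k\la\e^{-\la/2}\ \text{ on }B'\setminus Y,\qquad |\De u|\leq C_k\la\e^{\mu-\la}\ \text{ on }Y.
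\end{equation}
So the error is large only near the middle of the wall, and there it has the size that $u$ had at the earlier position $\xi-c$. This delay will pay for its removal.\smallskip

\noindent\emph{Step 3: Sweeping the error out of the ball.} For each $y\in B'$ we construct a harmonic function $G_y$ on $\Int B'$ such that the kernel $L(x,y):=\Ga(x-y)-G_y(x)$ satisfies
\begin{equation}\label{kernel}
|\De u(y)|\,\big(|L(x,y)|+|\nabla_xL(x,y)|\big)\leq C_k\la\e^{-\la/2}M(x)\,|x-y|^{1-n}.
\end{equation}
For $y\notin Y$ we take $G_y:=0$.

Let $y\in Y$, so that $\xi(y)>0$ when $k$ is large. Let $\ga$ be the integral curve of $\nabla\xi/|\nabla\xi|^2$ with $\ga(0)=y$. Then $\zeta(\ga(t))=\zeta(y)+t$. Hence $\ga$ stays in $S$ until it first reaches $\pd B$, at a time $T\leq T_0$ that is bounded away from zero. By compactness, $\ga$ extends holomorphically to a neighborhood of $[0,T]$ of uniform size, with uniform bounds. Put
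\[
b:=\frac{\pi-8\de}{2k},\qquad\kappa:=\frac\pi{2b},\qquad Q(t):=\exp\big(2\mu(\e^{\kappa t}-1)\big),\qquad\mu=\mu(y).
\]
We have $Q(0)=1$. Moreover $|Q|\leq\e^{-\mu}$ on the top, bottom and left sides of the rectangle $[-b,T]+\I[-b,b]$, since $\e^{-\pi/2}<\frac12$.

Say that a point $x\in B'$ is \emph{close} to $t_1\in[-b,T]$ if
\[
|x-\ga(t_1)|\leq(b+\de/k)\,|\ga'(t_1)|.
\]
Suppose that $x$ is not close to $t_1$ and that $|t_2|\leq b$. Then the vector
\[
X:=x-\ga(t_1+\I t_2)=x-\ga(t_1)-\I t_2\ga'(t_1)+O(k^{-2})
\]
satisfies $|\re X|-|\im X|\geq1/(Ck)$. Hence $\re(X\cdot X)\geq(Ck)^{-2}$. With the principal branch, $\Ga(x-\ga(t))$ and its $x$-gradient are thus holomorphic and bounded by $C_k$ at $t=t_1+\I t_2$.

Suppose instead that $x$ is close to $t_1$. The operator norm of $d\zeta$ at $\ga(t_1)$ is $|\nabla\xi|=1/|\ga'(t_1)|$, so $|\zeta(x)-\zeta(y)-t_1|\leq b+2\de/k$ for large $k$. It follows that $x\in N$ and
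\begin{equation}\label{close}
|k\eta(x)|\leq\frac\pi2-\de,\qquad k(\xi(y)+t_1)\leq k\xi(x)+\frac\pi2.
\end{equation}

As $\ga(T)\in\pd B$, no point of $B'$ is close to any $t_1\geq T-2b$. We can therefore define a harmonic function by
\[
G_y(x):=\frac1{2\pi\I}\int_{T-\I b}^{T+\I b}\Ga(x-\ga(t))\,Q(t)\,\frac{dt}t.
\]
If $x$ is close to no $t_1$, Cauchy's formula expresses $L(x,y)$ as the integral over the other three sides of the rectangle. Then $|L|+|\nabla_xL|\leq C_k\e^{-\mu}$, and~\eqref{kernel} follows from~\eqref{error}.

Otherwise, let $t_1$ be the largest parameter to which $x$ is close, and put $t^*:=t_1+2b\in[b,T)$. We move the contour to the top, bottom and left sides of $[t^*,T]+\I[-b,b]$ and obtain
\[
|G_y(x)|+|\nabla G_y(x)|\leq C_k\exp(2\mu\e^{\kappa t^*}).
\]
By~\eqref{delta}, $(\kappa-k)t^*\leq kc/2$. By~\eqref{close}, $p(x)\geq\e^{k\xi(x)}\sin\de$ and $k(\xi(y)+t^*)\leq k\xi(x)+\frac{3\pi}2$. Hence, for large $k$,
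\[
\mu+2\mu\e^{\kappa t^*}\leq3\la\,\e^{k(\xi(y)+t^*)-kc/2}\leq\frac{3\e^{3\pi/2}}{\sin\de}\,\e^{-kc/2}\la\,p(x)\leq\frac{\la\,p(x)}2.
\]
So the left side of~\eqref{kernel} is at most $C_k\la\e^{\la(p(x)/2-1)}|x-y|^{1-n}$. Since $\e^{\la(p/2-1)}\leq\e^{-\la/2}M$, this proves~\eqref{kernel}.

The exit time $T$ is lower semicontinuous in $y$, so $L$ is measurable. The function $v(x):=\int_{B'}L(x,y)\,\De u(y)\,dy$ satisfies $\De v=\De u$ in $\Int B'$, and $|v|+|\nabla v|\leq C_k\la\e^{-\la/2}M$. By~\eqref{M} and~\eqref{ug}, the harmonic function $H:=\re(u-v)$ has the required property.
\end{proof}

We shall also need to know that the level curves of $g_{k,\la}$ lead to the right.

\begin{lemma}\label{L.level}
Let $\eta_0>\pi/(2k)$ and $\e^{-k/2}<\frac14$, and let $\la$ be large. From any $z_0$ with $|\im z_0|\leq\eta_0$ there starts a path in the strip $|\im z|\leq\eta_0$ along which $g_{k,\la}$ is constant, $\re z\to+\infty$, and
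\[
\re z\geq\re z_0-\eta_0,\qquad\re z\geq\min\{\re z_0,-\tfrac12\}.
\]
\end{lemma}
\begin{proof}
For $|k\im z|<\frac\pi2$ write $\e^{kz}=p+\I p^*$. Then $g_{k,\la}=\alpha(p)\cos\la p^*$, where $\alpha(p):=\la^{-1}\om(p)\e^{\la(p-1)}$ is nondecreasing.

If $|k\im z_0|\geq\frac\pi2$, or if $\alpha$ vanishes at $z_0$, we increase $|\im z|$ to $\eta_0$ and then move to the right. The function vanishes along this path.

Otherwise $p>\frac14$ at $z_0$. We let $p$ increase to infinity and adjust $p^*$ continuously so that $\alpha(p)\cos\la p^*$ stays constant. This changes $p^*$ by at most $\pi/(2\la)$. Hence $|\e^{kz}|$ stays above $\frac14$ and falls below its initial value by at most $\pi/(2\la)$.
\end{proof}

\section{Moving the Laplacian into tubes}\label{S.tubes}

This section and the next are devoted to the following inductive step.

\begin{proposition}\label{P.step}
Let $F$ be admissible, and let $K$ be a ball or the empty set, with
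\begin{equation}\label{hyp}
\cH_F(K)\cap\supp\De F=\emptyset.
\end{equation}
Given a compact set $A$ and $\ep>0$, there are a ball $K'\supset K\cup A$ and a change of variables $\Phi$ such that $F':=F\circ\Phi$ is admissible and
\[
\cH_{F'}(K')\cap\supp\De F'=\emptyset,\qquad\Phi(K')\supset A,\qquad\|\Phi-\id\|_{C^r(K)}<\ep.
\]
\end{proposition}

Using Lemma~\ref{L.hull}, we fix balls $B_i=B(R_i)$ with $R_0<\dots<R_8$ such that $K\cup A\subset B(R_0-1)$, the shell $B_7\setminus\Int B_6$ contains no critical points, and
\begin{equation}\label{radii}
\cH_F\big(B(R_i+1)\big)\subset B(R_{i+1}-1),\qquad0\leq i\leq5.
\end{equation}
In the end we shall take $K'=B_2$, and $F'$ will be harmonic on $B_6$.

Call a path \emph{outgoing} if, for $i=0$ and for $i=3$, it never meets $B_i$ after it has left $\Int B_{i+1}$. For compact paths this property is stable under uniformly small perturbations. Consider the sets
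\[
D:=[-1,4]\times[-1,1]\times[-1,1]^{n-3},\qquad D_0:=(1,2)\times(-\tfrac12,\tfrac12)^{n-2},
\]
whose points we write as $z=(s,\eta,y)$. The variable $y$ is absent when $n=3$.

\begin{definition}
A \emph{box} for $F$ is a smooth embedding $\beta:D\times I\to\RR^n$, with $I$ a compact interval, such that $F(\beta(z,t))=t$. A \emph{tube} is defined in the same way with $I=\RR$. The \emph{core} is the image of $D_0\times\Int I$, and the \emph{mouth} is the image of $\{s\geq3\}$. A box or tube is \emph{good} if it misses $K$, its mouth misses $B_8$, and all the paths $s\mapsto\beta(s,\eta,y,t)$ are outgoing.
\end{definition}

The image of a tube is closed and contains no critical points.

\begin{proposition}\label{P.tubes}
There is a change of variables $\Phi_1$, with $\sup|\Phi_1-\id|<1$ and $\|\Phi_1-\id\|_{C^r(K)}<\ep/2$, such that $F_1:=F\circ\Phi_1$ is admissible and $\De F_1=\si$ on $B_6$. Here $\si$ is a smooth function whose support is compact and lies in the cores of finitely many pairwise disjoint good tubes for $F_1$.
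\end{proposition}
\begin{proof}
Let $\rho$ be the product of $\De F$ with a cutoff function equal to $1$ on $B_6$ and supported in $B_7$. Put $S:=\supp\rho$.\smallskip

\noindent\emph{Step 1: Boxes.} Let $x\in S$. By~\eqref{hyp}, the leaf outside $K$ through $x$ is unbounded, so we can follow it until we first reach $\pd B_1$. By~\eqref{radii}, we can continue on the same level, avoiding $B_0$, until we first reach $\pd B_4$. From there we continue as far as we like, avoiding $B_3$. (If $x$ is already outside $B_1$ or $B_4$, we omit the corresponding stages.) We stop on an ascending line that misses $B_8$, which is possible because $F$ is nontrapping.

After erasing loops and rounding corners, this path becomes a smooth embedded outgoing arc in a leaf. We prolong it slightly and thicken it. The result is a good box that contains $x$ in its core, and such that the line passes through the interior of the mouth at every level of the box.

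The cores of finitely many such boxes cover $S$. Since $n-1\geq2$, a small perturbation makes the corresponding ascending lines pairwise disjoint. Let $\mathcal L$ be their union. Every $x\in S$ is still joined to $\mathcal L$ by an outgoing arc in a leaf outside $K$, and we now stop this arc at its first point in $\mathcal L$. We thicken the new arcs, first within their leaves and then along a vector field transverse to the leaves and tangent to $\mathcal L$. This gives good orientation-preserving boxes $\beta_j:D\times I_j\to\RR^n$, $1\leq j\leq N$, whose cores cover $S$ and which satisfy
\[
\beta_j^{-1}(\mathcal L)=\{z_*\}\times I_j,\qquad z_*:=(4,0,0).
\]

In particular, each box is attached to exactly one line. Choose pairwise disjoint tubular neighborhoods of the lines, each identified with $\RR^{n-1}\times\RR$ so that $F$ is the last coordinate. We take them at positive distance from $B_8$ and disjoint from the boxes attached to other lines. Let $V_j$ be the neighborhood of the line to which $\beta_j$ is attached. By a partition of unity, write $\rho=\sum\rho_j$, where $\supp\rho_j$ lies in $S$ and in the core of $\beta_j$.\smallskip

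\noindent\emph{Step 2: Tubes.} The boxes may overlap, and we separate them by assigning different levels to different boxes. For small $\ell>0$ consider the pairwise disjoint intervals
\[
J_{ji}:=\ell\,\Big[i+\frac jN,\ i+\frac{2j+1}{2N}\Big],\qquad1\leq j\leq N,\quad i\in\ZZ.
\]
We keep the finitely many pairs $(j,i)$ for which $J_{ji}$ meets $F(\supp\rho_j)$. For these, $J_{ji}\subset I_j$ if $\ell$ is small. Set
\[
\tau_{ji}(z,t):=\beta_j\big(z_*+\kappa_{ji}(t)(z-z_*),t\big),\qquad t\in J_{ji}.
\]
Here $\kappa_{ji}:J_{ji}\to(0,1]$ is smooth and equals $1$ on the middle half of $J_{ji}$. Near the endpoints it is so small that the slice $\tau_{ji}(D\times\{t\})$ lies in $V_j$.

We extend the maps $\tau_{ji}$ to pairwise disjoint tubes, keeping the slice of $\tau_{ji}$ in $V_j$ for $t\notin J_{ji}$. While $t$ runs over one of the intervals $J_{ji}$, we place the slices of all the other tubes as small disjoint discs in their respective neighborhoods, away from the box $\beta_j$. Between consecutive intervals we interpolate inside these neighborhoods. This is possible because, for $n-1\geq2$, any two ordered families of the same number of disjoint orientation-preserving embeddings $D\to\RR^{n-1}$ are isotopic. Before the first interval and after the last one we keep the slices fixed.

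Each path $s\mapsto\tau_{ji}(s,\eta,y,t)$ either lies in $V_j$ or is a part of one of the corresponding paths of $\beta_j$. The mouth of $\tau_{ji}$ lies in the union of $V_j$ and the mouth of $\beta_j$. Hence the tubes are good. Moreover, they continue to satisfy the three conditions that define goodness if their points are moved by less than some $\ep_1>0$ that does not depend on $\ell$.\smallskip

\noindent\emph{Step 3: The perturbation.} Let $m_j$ be a smooth $1$-periodic function of mean $1$, independent of $\ell$, such that $m_j(t/\ell)$ is supported in the middle quarters of the intervals $J_{ji}$, $i\in\ZZ$. Put
\[
\si:=\sum_j\rho_j\,m_j(F/\ell).
\]
The support of $\si$ lies in the cores of the tubes, at distance at least $c\ell$ from their complement.

Choose periodic functions with $\theta_j''=m_j-1$ and $\vartheta_j''=\theta_j'$, and define
\begin{gather*}
b_j:=\frac{\rho_j}{|\nabla F|^2},\qquad e_j:=\frac{2\nabla F\cdot\nabla b_j+b_j\De F}{|\nabla F|^2},\\
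w_0:=\sum_j\big(\ell^2\theta_j(F/\ell)\,b_j-\ell^3\vartheta_j(F/\ell)\,e_j\big).
\end{gather*}
A direct computation gives $\De w_0=\si-\rho+\mathcal R$, where $\mathcal R$ is supported in $S$ and $|\mathcal R|\leq C\ell^2$. Hence $w:=w_0-\Ga*\mathcal R$ is smooth, is harmonic outside $S$, and satisfies
\[
\De w=\si-\rho,\qquad|w|\leq C\ell^2,\qquad|\nabla w|\leq C\ell.
\]

Apply Lemma~\ref{L.stab} with $G=F$, $h=w$, $(B',B)=(B_6,B_7)$ and a fixed set $U$ disjoint from $S$. For small $\ell$ we obtain a change of variables $\Phi_1$, close to the identity in $C^r(K)$, such that $\De(F\circ\Phi_1)=\si$ on $B_6$ and $|\Phi_1-\id|\leq C\ell^2$. Once $C\ell^2<\min\{1,\ep_1,c\ell\}$, the maps $\Phi_1^{-1}\circ\tau_{ji}$ are good tubes for $F_1$ whose cores contain $\supp\si$.
\end{proof}

Since $\Phi_1$ moves points by less than $1$, it follows from~\eqref{radii} that
\begin{equation}\label{hull1}
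\cH_{F_1}(B_4)\subset B_5.
\end{equation}

\section{Construction of the diffeomorphism}\label{S.proof}

\begin{proof}[Proof of Proposition~\ref{P.step}]
Let $F_1$, $\si$ and the tubes be given by Proposition~\ref{P.tubes}. We regard $(s,\eta,y,t)$ as coordinates on each tube, so that $t=F_1$. Fix a smooth function $q(y)\geq0$ that vanishes on $[-\frac12,\frac12]^{n-3}$ and equals $6$ near the boundary of $[-1,1]^{n-3}$. When $n=3$ we set $q:=0$. Put
\[
\xi:=s-q(y),\qquad t_0:=1+\max_{B_8}|F_1|.
\]

We may assume that $\xi$ and $\eta$ are restrictions of polynomials on the part $|t|\leq t_0+2$ of each tube. Indeed, we approximate them in $C^1$ by polynomials near the compact part $|t|\leq t_0+3$, interpolate back to the original functions, and use $(\xi+q(y),\eta,y,t)$ as new coordinates. This is a small perturbation of a compact part of the tube, so it preserves the properties stated in Proposition~\ref{P.tubes}.

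Fix an open set $U\subset B_6$ that contains $K\cup(B_7\cap\Cr F_1)$ and whose closure misses the tubes. Fix $c_0>0$ such that $|\nabla F_1|\geq c_0$ on $B_7\setminus U$, and such that the coordinate field $\pd_t$ has length less than $1/c_0$ at all points of the tubes that lie in $B_8$. Let $\de>0$ be a small number. It will be chosen in Step~4, in terms of the objects fixed so far.\smallskip

\noindent\emph{Step 1: Sheets.} Let $\theta$ be the $1$-periodic function equal to $\tau(1-\tau)/2$ for $\tau\in[0,1]$. For small $d>0$ put
\[
Z:=\supp\si\cap\{\eta\in d\ZZ\},\qquad w_0:=d^2\,\theta(\eta/d)\,\frac\si{|\nabla\eta|^2}.
\]
Outside $Z$, the function $w_0$ is smooth and $\De w_0=-\si+\mathcal R$, where $\mathcal R$ is supported in $\supp\si$ and $|\mathcal R|\leq Cd$. We fix $d$ so small that $w:=w_0-\Ga*\mathcal R$ satisfies
\begin{equation}\label{w}
\De w=-\si\quad\text{and}\quad|w|+|\nabla w|\leq\de/2\qquad\text{in }\RR^n\setminus Z.
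\end{equation}
The set $Z$ lies in finitely many \emph{sheets}, that is, subsets of a tube of the form $\Sigma=\{\eta=\eta_\Sigma\}$ with $\eta_\Sigma\in d\ZZ\cap(-\frac12,\frac12)$.\smallskip

\noindent\emph{Step 2: Walls.} A sheet $\Sigma$ is analytic for $|t|<t_0+2$, and $\xi|_\Sigma$ has no critical points. Let $\nu$ be the signed distance to $\Sigma$, increasing with $\eta$, and let $\nabla'$ be the gradient along the level sets of $\nu$. By the Cauchy--Kowalewski theorem, the problem
\[
\pd_\nu\zeta=\I\,(\nabla'\zeta\cdot\nabla'\zeta)^{1/2},\qquad\zeta|_\Sigma=\xi
\]
has an analytic solution near $\Sigma\cap\{|t|\leq t_0+1\}$. It satisfies $\nabla\zeta\cdot\nabla\zeta=0$. We extend $\zeta$ along the whole sheet by interpolating with $\xi+\I(\eta-\eta_\Sigma)$ for $t_0\leq|t|\leq t_0+1$.

The functions $(\re\zeta+q(y),\im\zeta,y,t)$ are coordinates near $\Sigma$, and they restrict to $(s,0,y,t)$ on $\Sigma$. From now on, $(s,\eta,y,t)$ denotes these new coordinates, so that
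\[
\zeta=s-q(y)+\I\eta.
\]
The \emph{wall} around $\Sigma$ is the closed set
\[
W:=\{-1\leq s\leq4,\ |\eta|\leq\eta_0,\ y\in[-1,1]^{n-3},\ t\in\RR\}.
\]
By compactness, we can fix $\eta_0$ so small that the following hold.
\begin{enumerate}
\item[(a)] The walls are pairwise disjoint and miss $U$. Their parts $\{s\geq3\}$ miss $B_8$.
\item[(b)] $|\pd_t|\leq1/c_0$ on $W\cap B_7$.
\item[(c)] Let $i\in\{0,3\}$. If the point $(s,\eta,y,t)$ of $W$ is not in $\Int B_{i+1}$, then no point $(s',\eta',y,t)$ of $W$ with $s'\geq s-\eta_0$ is in $B_i$.
\end{enumerate}
For (b), note that the new field $\pd_t$ coincides with the old one on $\Sigma$.

Theorem~\ref{T.wall} applies to each wall, with $(B',B)=(B_7,B_8)$ and $\Omega=\Int W\cap\{|t|<t_0\}$. Indeed, the subset of $\Omega\cap B_8$ where $\re\zeta\geq-\frac12$ and $|\eta|\leq\eta_0/2$ is compact, by (a) and the choice of $q$. We apply the theorem with tolerance $\de$ divided by the number of walls, and fix $k\geq3$ large enough for all the walls and such that $\pi/k<\eta_0$.

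Let $g$ be equal to $g_{k,\la}\circ\zeta$ on each wall and to zero elsewhere. Adding the contributions of the walls, we obtain for every large $\la$ a harmonic function $H$ with
\begin{equation}\label{H}
|H-g|+|\nabla(H-g)|\leq\de\,(1+|\nabla g|)\qquad\text{in }\Int B_7.
\end{equation}

\noindent\emph{Step 3: The Runge correction.} Let $O_a$ be the set of interior points of the walls at which $|k\eta|<\frac\pi2$ and $\re\e^{k\zeta}>a$. These sets do not depend on $\la$. On $Z$ we have $\zeta=s>1$, so $Z\subset O_3$. Any point of $O_3\cap B_8$ can be joined within $O_3$ to the exterior of $B_8$ by increasing $s$. Thus the compact set $B_8\setminus O_3$ has connected complement. Its interior contains $B_7\setminus O_2$.

By~\eqref{w}, the function $w+\Ga*\si$ is harmonic near $B_8\setminus O_3$. By Walsh's theorem and interior estimates, there is a harmonic polynomial $P$ such that the smooth function $h_0:=P-\Ga*\si$ satisfies
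\[
\De h_0=-\si\ \text{ in }\RR^n,\qquad|h_0|+|\nabla h_0|\leq\de\ \text{ on }B_7\setminus O_2.
\]
On $B_7\cap O_2$ we have $|\nabla g|\geq c\,\e^\la$, while $h_0$ does not depend on $\la$. We can therefore fix $\la$ so large that~\eqref{H} and Lemma~\ref{L.level} hold, and that $|h_0|+|\nabla h_0|\leq\de(1+|\nabla g|)$ on all of $B_7$. The function $h:=h_0+H-g$ then satisfies
\begin{equation}\label{h}
\De h=-\si-\De g,\qquad|h|+|\nabla h|\leq2\de\,(1+|\nabla g|)\qquad\text{in }\Int B_7.
\end{equation}

\noindent\emph{Step 4: The shear.} Let $\chi_1(s)$ be a cutoff function equal to $1$ for $s\leq3$ and to $0$ near $s=4$. Let $\chi_2(t)$ be a compactly supported cutoff function equal to $1$ for $|t|\leq t_0$. Define
\[
G:=t+\chi_1(s)\,\chi_2(t)\,g_{k,\la}(\zeta)\ \text{ on the walls},\qquad G:=F_1\ \text{ elsewhere}.
\]
The function $g_{k,\la}(\zeta)$ is bounded on each wall and independent of $t$. So we can choose $\chi_2$ to vary so slowly that $\pd_tG\geq\frac12$. This is where we use that $F_1$ takes all real values along the tubes.

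The support of $G-F_1$ is a compact subset of the interior of the walls. It is contained in the region
\begin{equation}\label{supp}
s\geq-\tfrac12,\qquad|k\eta|\leq\tfrac\pi2,\qquad q(y)\leq5.
\end{equation}
Hence $G=F_1\circ\Xi$, where $\Xi$ is the diffeomorphism that sends $(s,\eta,y,t)$ to $(s,\eta,y,G)$ on the walls and is the identity elsewhere. In particular $G$ is admissible, $\Cr G=\Cr F_1$, and $G=F_1$ on $U$.

On $B_7$ we have $G=F_1+g$. Since $\pd_tG=1$ on $W\cap B_7$, property (b) gives $|\nabla G|\geq c_0$ on $B_7\setminus U$. Moreover
\[
1+|\nabla g|\leq\big(1+\max_{B_7}|\nabla F_1|\big)\,(1+|\nabla G|),
\]
and $h$ is harmonic in $U$. By~\eqref{h}, Lemma~\ref{L.stab} applies to $G$ and $h$ if $\de$ is small. The required smallness does not depend on $d$, $\eta_0$, $k$ or $\la$. We obtain a change of variables $\Phi_2$, with $\sup|\Phi_2-\id|<1$ and as close to the identity in $C^r(K)$ as we wish, such that $F':=G\circ\Phi_2$ is admissible and
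\[
\De F'=\De F_1+\De g+\De h=0\qquad\text{on }B_6.
\]

\noindent\emph{Step 5: The new hull.} We claim that $\cH_G(B_3)\subset B_5$. Fix a wall $W$ and a value $c$. We first show that any two points of $G^{-1}(c)\cap W\setminus B_4$ can be joined within $G^{-1}(c)\cap W\setminus B_3$.

The part of $G^{-1}(c)\cap W$ where $s\geq3$ is a graph over a rectangle in the variables $(s,\eta,y)$. So it is connected, and it misses $B_8$. Starting from a point outside $B_4$ with $s<3$, we keep $y$ and $t$ fixed and move $\zeta$ along the path given by Lemma~\ref{L.level} until $s=3$. This path stays in $W$ and in $G^{-1}(c)$, and it misses $B_3$ by (c). This proves the assertion.

Now let $x\notin B_5$ be a regular point with $G(x)=c$. We must join it to arbitrarily distant points within $G^{-1}(c)\setminus(B_3\cup\Cr G)$. If $x$ lies in a wall, we first move it to the face $s=4$. So we may assume that $x\notin B_5$ is not an interior point of any wall, and hence that $F_1(x)=c$.

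By~\eqref{hull1}, there is a path in $F_1^{-1}(c)\setminus(B_4\cup\Cr F_1)$ from $x$ to an arbitrarily distant point. That point is outside the walls, since they meet $F_1^{-1}(c)$ in a compact set. Consider the first wall that the path meets. The first and the last point of the path in this wall are boundary points, where $G=F_1=c$, and they are outside $B_4$. We replace the portion between them by a path in $G^{-1}(c)\cap W\setminus B_3$, and treat the rest of the path in the same way. After finitely many replacements we have the required path, and the claim follows.

As $\Phi_2$ moves points by less than $1$, we conclude that
\[
\cH_{F'}(B_2)\subset\Phi_2^{-1}\big(\cH_G(B_3)\big)\subset\Int B_6.
\]
Hence $\cH_{F'}(B_2)$ misses $\supp\De F'$.\smallskip

\noindent\emph{Step 6: Covering $A$.} The shear may have carried points of $A$ far away. We correct this by a diffeomorphism that preserves $F_1$. Take a smooth function $\psi(s,\eta,y)\geq0$ that vanishes near the boundary of the wall and is positive where $-\frac34\leq s\leq3$, $|k\eta|\leq\frac\pi2$ and $q(y)\leq5$. Let $\Theta$ be the flow of $-\psi\,\pd_s$ on each wall, taken at a large time and extended by the identity.

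Then $F_1\circ\Theta=F_1$, and $\Theta$ moves the set $\{s\leq3\}$ off the region~\eqref{supp}. So $\Xi$ is the identity on $\Theta(B_0)$. Since $\Theta$ only decreases $s$, property (c) gives $\Theta(B_0)\subset B_1$. Therefore $\Theta^{-1}(\Xi(B_1))\supset B_0$.

Finally, put
\[
K':=B_2,\qquad\Phi:=\Phi_1\circ\Theta^{-1}\circ\Xi\circ\Phi_2.
\]
Then $F\circ\Phi=F'$. Since $\Phi_2(B_2)\supset B_1$ and $\Phi_1(B_0)\supset A$, we have $\Phi(K')\supset A$. The maps $\Theta$ and $\Xi$ are the identity on $U$, so $\|\Phi-\id\|_{C^r(K)}<\ep$ if $\Phi_2$ is close enough to the identity in $C^r(K)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T.main}(i) and~\ref{T.deg}]
The condition in Theorem~\ref{T.main}(i) is necessary by the maximum principle. Conversely, by the Morse lemma, near a nondegenerate saddle $f$ is a harmonic quadratic polynomial in suitable coordinates.

In both theorems, then, at each critical point there is a germ of a smooth diffeomorphism that fixes the point and makes $f$ harmonic. Composing with a reflection if necessary, we may assume that it preserves orientation. It is then the germ of a diffeomorphism supported in a small ball around the point. Together these give a smooth diffeomorphism $\Psi_0$ such that $F_0:=f\circ\Psi_0$ is admissible. By Lemma~\ref{L.hull}(i), condition~\eqref{hyp} holds for $F_0$ and $K_0:=\emptyset$.

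For $j\geq1$ we apply Proposition~\ref{P.step} to $F_{j-1}$ and $K_{j-1}$, with $A=B(j)\cup\Psi_{j-1}^{-1}(B(j+1))$. This gives a ball $K_j\supset K_{j-1}\cup B(j)$ and a diffeomorphism $\Psi_j:=\Psi_{j-1}\circ\Phi$. The function $F_j:=f\circ\Psi_j$ satisfies~\eqref{hyp} for $K_j$, so in particular it is harmonic on $K_j$. Moreover $\Psi_j(K_j)\supset B(j+1)$.

Choose $\ep_j\in(0,1)$ such that every map within $\ep_j$ of $\Psi_j$ in $C^1(K_j)$ is an embedding of $K_j$ whose image contains $B(j)$. At the next step we require that
\[
\|\Psi_{j+1}-\Psi_j\|_{C^r(K_j)}<2^{-j-1}\min_{1\leq i\leq j}\ep_i,
\]
with $r=j$ in the Morse case and $r=1$ otherwise. Then $\Psi_j$ converges on compact sets, in $C^\infty$ or in $C^1$ respectively, to a map $\Psi$. This map embeds each $K_j$, and its image contains each $B(j)$, so it is a diffeomorphism of $\RR^n$. The function $f\circ\Psi$ is the locally uniform limit of the $F_j$, and is therefore harmonic.
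\end{proof}

\section{Generic harmonic functions, examples and foliations}\label{S.appl}

We shall use the following elementary fact. A path that consists of finitely many ascending paths (at least one) and paths inside leaves can be \emph{tilted} into an ascending path with the same endpoints, within any given neighborhood. To do so, push it along the gradient flow for a small time that increases along the level portions and decreases slowly along the others, and then round the corners.

\subsection{A criterion for nontrapping}

\begin{lemma}\label{L.crit}
Let $f$ be a smooth function with isolated critical points and no local extrema. Suppose that for every positive integer $j$ there is a ball $B\supset B(j)$ such that each point of $\pd B\cap\{|f|\leq j\}$ lies on an ascending path that is defined on $[-j,j]$ and misses $B(j)$. Then $f$ is nontrapping.
\end{lemma}
\begin{proof}
By Lemma~\ref{L.hull}(i), the leaf through any regular point is unbounded, so it meets $\pd B$ when $j$ is large. By tilting, from any regular point we can ascend to arbitrarily high levels. By iteration, every regular point $x$ is the origin of an ascending ray, that is, an ascending path defined on $[f(x),\infty)$.

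Given a compact set $K$, take $j>\max_K|f|$ with $K\subset B(j)$, and let $B$ be the corresponding ball. Let $x\notin B$ be regular, and follow an ascending ray from $x$. If $f(x)<-j$, we stop at level $-j$, move along the leaf (which misses $K$) to a point outside $B$, and start a new ray. If the current ray meets $K$, it first crosses $\pd B$ at a level in $[-j,j]$. There we switch to the path given by the hypothesis, and from level $j$ on we follow any ray. After tilting we have an ascending ray from $x$ that misses $K$. The same argument for $-f$ completes it to an ascending line.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C.examples}]
By Theorem~\ref{T.main}(i), it suffices to check that the functions are nontrapping.

In case (i), given $j$, there are a compact set $A\supset B(j)$ and $c>0$ such that $|\nabla f|\geq c$ on $\{|f|\leq j+1\}\setminus A$, in the given metric. By completeness, there is a ball $B\supset A$ whose boundary is at distance greater than $(2j+2)/c$ from $A$. The integral curves of $\nabla f/|\nabla f|^2$ through $\pd B\cap\{|f|\leq j\}$ then run from level $-j-1$ to level $j+1$ without meeting $A$. So Lemma~\ref{L.crit} applies.

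Case (ii) follows from (i), using a complete product metric.

In case (iii), let $K=B(R)$ and write $x':=(x_1,\dots,x_{n-2})$. If one of the coordinates $x_{n-1},x_n$ is nonzero, we obtain an ascending line by varying the other one. This line misses $K$ if $|x'|>R$, or if the coordinate kept fixed exceeds $R$ in modulus. From a regular point with $x_{n-1}=x_n=0$ and $|x'|>R$, we first ascend and descend slightly to points with $x_n\neq0$. This covers all regular points outside a compact set.
\end{proof}

\begin{example}
The polynomials in Question~\ref{Q.1} satisfy the Palais--Smale condition for the Euclidean metric. The product $W\times\RR$ is diffeomorphic to $\RR^n$ when $W$ is the Whitehead manifold and $n=4$~\cite{Mc61}, and when $W$ is any contractible open $(n-1)$-manifold and $n\geq5$~\cite{St62}. Hence both questions have affirmative answers. For $n\geq5$, the fibers of the harmonic functions $\RR^n\to\RR$ that are smooth fiber bundles are exactly the contractible open $(n-1)$-manifolds.
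\end{example}

\begin{proof}[Proof of Theorem~\ref{T.main}(ii)]
Let $\mathcal U_j$ be the set of entire harmonic functions $u$ with the following two properties. First, the critical points of $u$ in $B(j)$ are nondegenerate. Second, there is a ball $B\supset B(j)$ such that each point of $\pd B\cap\{|u|\leq j\}$ lies on a compact ascending path that misses $B(j)$ and runs from a level below $-j$ to a level above $j$. By compactness, $\mathcal U_j$ is open. By Lemma~\ref{L.crit}, the functions in $\bigcap_j\mathcal U_j$ are Morse and nontrapping.

It remains to show that $\mathcal U_j$ is dense. By the previous proof, it contains every Morse harmonic polynomial whose gradient tends to infinity. Let $P$ be any harmonic polynomial, and let $m>\max\{\deg P,1\}$. The spherical harmonics of degree $m$ have no common zero. So, by Sard's theorem, zero is a regular value of one of them on the sphere. The corresponding homogeneous harmonic polynomial $Y$ has no critical points except the origin. Hence the gradient of $P+\ep Y+a\cdot x$ tends to infinity for all $\ep>0$, and this polynomial is Morse for almost every $a\in\RR^n$. Since harmonic polynomials are dense, the result follows.
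\end{proof}

\subsection{The problem of Morse, Kaplan and Boothby}

\begin{proof}[Proof of Theorem~\ref{T.fol}]
We construct a nontrapping function $\tilde f$ that is locally of the form $\varphi\circ f$, with $\varphi$ smooth and $\varphi'\geq1$. Such a function is Morse, has no local extrema, and has the same connected components of level sets as $f$. The result then follows from Theorem~\ref{T.main}(i).

Let $K$ be a ball, and let $\cO$ be the union of the unbounded leaves outside $K$. This set contains all the regular points outside some ball. It is open, since a path in a leaf that reaches the exterior of that ball can be pushed to nearby leaves.

For $x\in\cO$, let $M(x)$ be the supremum of the levels that can be reached from $x$ by ascending paths in $\cO$. Starting from $x_0=x$, we ascend in $\cO$ through points $x_i$ with
\[
f(x_{i+1})\geq\min\{f(x_i)+1,\ M(x_i)-2^{-i}\}.
\]
This gives an ascending path $\ga:[f(x),M)\to\cO$. If $M<\infty$, then $M(x_i)\to M$.

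We claim that, if $M<\infty$, the leaf $\La_t$ outside $K$ through $\ga(t)$ is disjoint from any given compact set when $t$ is close to $M$. Suppose not. As these leaves are unbounded, a sequence of them with $t\to M$ meets a fixed large sphere contained in $\cO$. So they accumulate at a point of $\cO$ at level $M$. Using a flow box at this point and tilting, we find $\ep>0$ such that $M(x_i)\geq M+\ep$ for all $i$. This is a contradiction.

We carry out this construction for every ball $K$ of integer radius, for every $x$ in a countable dense subset of the corresponding set $\cO$, and for both $f$ and $-f$. List the resulting paths with finite $M$, if there are any, as $\ga_1,\ga_2,\dots$, repeating each of them infinitely often.

Suppose that $\ga_m$ is ascending for $f$. Choose a regular value $t_m\in(f(x),M)$ so close to $M$ that $\La_{t_m}$ misses a ball of radius at least $m$ containing $K$ and $x$ in its interior. Then $\La_{t_m}$ is a closed connected hypersurface of $\RR^n$, so it has two sides. Let $V_m$ be the side that contains $\ga_m(t)$ for $t>t_m$. The point $x$ lies on the other side, so $V_m$ misses $B(m)$. Take a smooth nondecreasing function $\psi_m$ that vanishes near $t_m$ and equals $1$ near $M$. If $\ga_m$ is ascending for $-f$, we proceed symmetrically, with $\psi_m$ nondecreasing and equal to $-1$ near the limiting level. Put
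\[
\tilde f:=f+\sum_m\mathbf 1_{V_m}\,\psi_m\circ f.
\]

The sum is locally finite, and $\tilde f$ has the required local form. Along each of the paths constructed above, $\tilde f$ tends monotonically to $+\infty$ or to $-\infty$. From any point of $\cO$ we can ascend, and descend, within $\cO$ to one of the chosen starting points. So every point of $\cO$ lies on an ascending line for $\tilde f$ that misses $K$. Hence $\tilde f$ is nontrapping.
\end{proof}

\appendix
\section{An obstruction at infinity}\label{S.app}

We show here that the hypotheses at infinity cannot be removed from Theorems~\ref{T.main} and~\ref{T.fol}.

\begin{proposition}
For every $n\geq3$ there is a smooth function $f$ from $\RR^n$ onto $\RR$, without critical points and with connected level sets, such that for no homeomorphism $\Phi$ is there a nonconstant harmonic function that is constant on the level sets of $f\circ\Phi$.
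\end{proposition}
\begin{proof}
Write $x=(x',x_n)$, and let $X$ be the complement in $\RR^n$ of the two half-lines $\{x'=\pm2e_1,\ x_n\leq0\}$. Take a bounded smooth function $\psi\geq0$ that vanishes exactly on these half-lines. Every orbit of $\psi\,\pd_n$ in $X$ crosses $\{x_n=1\}$ exactly once, so $X$ is diffeomorphic to $\RR^n$. Let $f:=x_n|_X$.

Suppose that $\Phi:\RR^n\to X$ is a homeomorphism and that $u=\varphi\circ f\circ\Phi$ is harmonic and nonconstant. The function $\varphi$ is continuous and has no local extrema, so it is strictly monotone. We may assume that it increases and that $\varphi(-1)=0$. Consider the disjoint open sets
\[
D_\pm:=\Phi^{-1}\big(\{x\in X:|x'\mp2e_1|<1,\ |x_n|<1\}\big).
\]
On $D_\pm$ the function $u$ is positive and bounded. It vanishes on $\pd D_\pm$ outside a compact set $L$, the preimage of the top and lateral faces of the two cylinders. For large $C$, the functions
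\[
v_\pm:=\max\big\{u\,\mathbf 1_{D_\pm}-C|x|^{2-n},\,0\big\}
\]
vanish near $L\cup\{0\}$, so they are bounded and subharmonic on $\RR^n$. They do not vanish identically. Indeed, points of $X$ that approach the tip of a half-line correspond to points of $D_\pm$ that tend to infinity, and along them $u\to\varphi(0)>0$.

Let $v$ be a bounded subharmonic function on $\RR^n$ and let $x\in\RR^n$. The mean of $v$ over $B(R)$ differs by $O(|x|/R)$ from its mean over $x+B(R)$, which is at least $v(x)$. So the mean over $B(R)$ tends to $\sup v$ as $R\to\infty$. It follows that the means of $v_+/\sup v_++v_-/\sup v_-$ tend to $2$. But this function is at most $1$, because $v_+v_-=0$.
\end{proof}

\begin{example}
The nontrapping condition is not necessary for harmonicity. Let $\phi$ be the radial solution of $\De\phi+\phi=0$ in $\RR^{n-1}$ with $\phi(0)=1$, and let $a$ be the radius of its first zero. The harmonic function $\e^{-x_n}\phi(x')$ has no critical points. An ascending line through a point of the positive $x_n$-axis stays in the cylinder $|x'|<a$ from that point on, and $x_n\to-\infty$ along it. So it must cross the compact disc $\{|x'|\leq a,\ x_n=0\}$.
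\end{example}

\begin{thebibliography}{99}

\bibitem{AG01} D.H. Armitage and S.J. Gardiner, \emph{Classical potential theory}, Springer, London, 2001.

\bibitem{Be61} S. Bergman, \emph{Integral operators in the theory of linear partial differential equations}, Springer, Berlin, 1961.

\bibitem{Bo51} W.M. Boothby, The topology of the level curves of harmonic functions with critical points, Amer. J. Math. 73 (1951) 512--538.

\bibitem{Ca69} E. Calabi, An intrinsic characterization of harmonic one-forms, in \emph{Global analysis (Papers in honor of K. Kodaira)}, Univ. Tokyo Press, Tokyo, 1969, 101--117.

\bibitem{CCH80} D.M. Campbell, J.G. Clunie and W.K. Hayman, Research problems in complex analysis, in \emph{Aspects of contemporary complex analysis}, Academic Press, London, 1980, 527--572.

\bibitem{Ca26} T. Carleman, \emph{Les fonctions quasi analytiques}, Gauthier-Villars, Paris, 1926.

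\bibitem{EP13} A. Enciso and D. Peralta-Salas, Submanifolds that are level sets of solutions to a second-order elliptic PDE, Adv. Math. 249 (2013) 204--249.

\bibitem{EJN07} A. Eremenko, D. Jakobson and N. Nadirashvili, On nodal sets and nodal domains on $S^2$ and $\RR^2$, Ann. Inst. Fourier 57 (2007) 2345--2360.

\bibitem{FT10} D. Fedchenko and N. Tarkhanov, Hyperbolic formulas in elliptic Cauchy problems, arXiv:1003.3606.

\bibitem{Fo03} F. Forstneri\v c, Noncritical holomorphic functions on Stein manifolds, Acta Math. 191 (2003) 143--189.

\bibitem{GN67} R.C. Gunning and R. Narasimhan, Immersion of open Riemann surfaces, Math. Ann. 174 (1967) 103--108.

\bibitem{Ka48} W. Kaplan, Topology of level curves of harmonic functions, Trans. Amer. Math. Soc. 63 (1948) 514--522.

\bibitem{Ko26} R. Koirala, Unbounded topology of nodal sets of harmonic functions, arXiv:2605.26274.

\bibitem{Lu60} D. Ludwig, Exact and asymptotic solutions of the Cauchy problem, Comm. Pure Appl. Math. 13 (1960) 473--508.

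\bibitem{Mc61} D.R. McMillan, Cartesian products of contractible open manifolds, Bull. Amer. Math. Soc. 67 (1961) 510--514.

\bibitem{Mo46} M. Morse, The topology of pseudo-harmonic functions, Duke Math. J. 13 (1946) 21--42.

\bibitem{Sj82} J. Sj\"ostrand, Singularit\'es analytiques microlocales, Ast\'erisque 95 (1982) 1--166.

\bibitem{St62} J. Stallings, The piecewise-linear structure of Euclidean space, Proc. Cambridge Philos. Soc. 58 (1962) 481--488.

\bibitem{Vo08} E. Volkov, Characterization of intrinsically harmonic forms, J. Topol. 1 (2008) 643--650.

\end{thebibliography}
\end{document}
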